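\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}

\begin{document}

\title{Stability and Segre invariants of direct images of vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f:Y\to X$ be a finite morphism of smooth projective curves over an algebraically closed field, and suppose $X$ has genus $g\ge 2$. Beauville conjectured that the direct image of a general vector bundle on $Y$ is stable. We prove this for every $f$, in every characteristic, for bundles of any degree whose rank is at least an explicit bound depending only on $g$ and $\deg f$. In characteristic zero the bound is $(\deg f-3)/(2g-2)$. When $f$ is genuinely ramified and the rank is large, we show that the Segre invariants of the direct image agree with those of a general bundle on $X$ for subbundles of small rank or corank, and that all of them have the largest possible order of magnitude. The conjecture is not settled here for the finitely many remaining ranks.
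\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let $f:Y\to X$ be a finite morphism of smooth projective connected curves over $k$. We assume throughout that the genus $g$ of $X$ is at least $2$. If $V$ is a vector bundle of rank $r$ on $Y$, then $f_*V$ is a vector bundle of rank $r\deg f$ on $X$. The example of $f_*\OO_Y$ shows that $f_*V$ need not be semistable when $V$ is stable. Beauville conjectured that $f_*V$ is nevertheless stable when $V$ is general among the bundles of its rank and degree (see \cite{Beauville2000} and \cite[\S6]{Beauville2006}). The difficulty is that only $V$ is general. The cover $f$ is arbitrary, and the bundles $f_*V$ usually fill a locus of large codimension in the moduli space of bundles on $X$.

For suitable spectral covers, Beauville, Narasimhan and Ramanan \cite{BNR} showed that the direct image of a general line bundle is a general vector bundle. Working over $\mathbb{C}$, Beauville \cite{Beauville2000} proved his conjecture for \'etale covers, and for line bundles whose Euler characteristic is small compared with $g$. The latter result takes care of all line bundles when $\deg f$ is at most about $(1+\sqrt{3})g$. He also observed that the case of rank $r$ follows from the case of line bundles on an \'etale cover of $Y$ of degree $r$. This reduction replaces $\deg f$ by $r\deg f$, so the resulting condition becomes more restrictive as $r$ grows.

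When $f$ is the Frobenius morphism, Mehta and Pauly \cite{MehtaPauly} proved that $f_*$ preserves semistability, and Sun \cite{Sun} proved that it preserves stability. Coskun, Larson and Vogt \cite{CLV} used degenerations to prove the conjecture in all ranks when $p=0$ or $p>\deg f$, provided $f$ is general in a component of the Hurwitz space.

In this article we treat arbitrary covers and bundles of large rank. Write $r'$ for the largest divisor of $r$ that is prime to $p$, with $r'=r$ if $p=0$. We prove the following.

\begin{theorem}
\label{thm:main}
Let $f:Y\to X$ be a finite morphism of separable degree $n$, and let $V$ be a general vector bundle on $Y$ of rank $r$ and of any given degree. Then $f_*V$ is stable in each of the following cases:
\begin{itemize}
\item[(a)] $2r'(g-1)\ge n-3$;
\item[(b)] $r\ge (g-1)(4n)^5$.
\end{itemize}
In particular, for every $f$, Beauville's conjecture holds in all but finitely many ranks.
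\end{theorem}

Theorem \ref{thm:main} differs from the results recalled above in two respects. First, the cover is not required to be general, or to have small degree compared with $g$. Second, there is no hypothesis on the characteristic or on the ramification, which may be wild. The theorem does fall short of the full conjecture. It says nothing about ranks below the stated bounds, and it gives nothing new for line bundles.

We deduce case (b) from a result that measures how far $f_*V$ is from being unstable. If $E$ is a vector bundle of rank $R$ on $X$ and $0<t<R$, the $t^{\mathrm{th}}$ Segre invariant of $E$ is
$$s_t(E)=\min\,\{\,t\deg E-R\deg U\;;\;U\subset E\mbox{ a subbundle of rank }t\,\}.$$
Thus $E$ is stable if and only if all $s_t(E)$ are positive. By work of Lange \cite{Lange} and Hirschowitz \cite{Hirschowitz}, a general bundle $E$ satisfies
\begin{equation}
\label{eq:generic}
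t(R-t)(g-1)\;\le\; s_t(E)\;\le\; t(R-t)(g-1)+R-1,
\end{equation}
and the upper bound holds for every $E$. Since $s_t(E)\equiv t\deg E \bmod R$, these inequalities determine $s_t(E)$.

Following \cite{BiswasParameswaran}, we call $f$ \emph{genuinely ramified} if it is separable and does not factor through an \'etale cover of $X$ of degree greater than one. We denote the stack of vector bundles of rank $r$ and degree $d$ on $Y$ by $\Bun_Y(r,d)$.

\begin{theorem}
\label{thm:segre}
Suppose $f$ is genuinely ramified of degree $n\ge 2$. Let $r\ge 1$ and $d$ be integers, and put $R=nr$.
\begin{itemize}
\item[(i)] Let $0<t<R$, and suppose $\min(t,R-t)<r/(4n^2(g-1))$. Then for general $V\in\Bun_Y(r,d)$, the bundle $E=f_*V$ satisfies $(\ref{eq:generic})$. In other words, $s_t(f_*V)$ is equal to the $t^{\mathrm{th}}$ Segre invariant of a general bundle on $X$ of the same rank and degree.
\item[(ii)] Suppose $r\ge (g-1)(4n)^5$. There is a closed substack of $\Bun_Y(r,d)$ of codimension at least $r/(32n^2)$ outside of which
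$$s_t(f_*V)\;\ge\;\frac{t(R-t)}{(4n)^3}\qquad\mbox{for all }0<t<R.$$
\end{itemize}
\end{theorem}

None of the constants depends on the genus of $Y$. For fixed $f$, both bounds in part (ii) are optimal up to constant factors. The bound on the codimension also allows one to prescribe the determinant of $V$ (see Remark \ref{rem:sharp}).

Here is an outline of the proofs. We first reduce to genuinely ramified covers. A subsheaf $U\subset f_*V$ corresponds to a homomorphism $f^*U\to V$. If this homomorphism is injective, then the pairs $(U,V)$ can be counted as extensions on $Y$, and they depend on the expected number of parameters. The main step is to control its kernel. For semistable $U$, we compare the conjugates of the kernel on a Galois closure of $f$. These conjugates are forced to agree where the sheets of $f$ come together, and we deduce that each unit of rank in the kernel raises the degree of the image by a definite amount. When $r$ is large compared with $\rk U$, this loss outweighs the extra parameters that a kernel provides. This proves Theorem \ref{thm:segre}(i). For part (ii), we apply the upper bound in (\ref{eq:generic}) inside an arbitrary subbundle $F$ of at most half the rank of $f_*V$. If $F$ is nearly destabilizing, this produces a subbundle of small rank of the kind that has just been excluded.

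Case (a) of Theorem \ref{thm:main} is more elementary. We apply Beauville's argument for line bundles after an \'etale base change of $X$, which increases the genus and leaves the degree of the cover unchanged.

In \S\ref{s:prelim} we fix notation and state the results we quote. The reduction to genuinely ramified covers is carried out in \S\ref{s:reduction} (see Lemma \ref{lem:reduce}). Theorem \ref{thm:segre} is proved in \S\ref{s:subbundles}, where the key steps are Propositions \ref{prop:kernel} and \ref{prop:count}. We finish the proof of Theorem \ref{thm:main} in \S\ref{s:basechange}.

\section{Vector bundles on curves and their direct images}
\label{s:prelim}

This section collects the standard facts that we use. All curves are smooth, projective and connected over $k$. The slope of a non-zero vector bundle $A$ is $\mu(A)=\deg A/\rk A$. For coherent sheaves $A$ and $B$ on a curve $C$, the Riemann--Roch theorem gives
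\begin{equation}
\label{eq:RR}
\chi(A,B):=\dim\Hom(A,B)-\dim\Ext^1(A,B)=\rk(A)\,\chi(B)-\rk(B)\deg A.
\end{equation}

The stack $\Coh_C(r,d)$ of coherent sheaves of rank $r$ and degree $d$ on $C$ is smooth, and its dimension at $A$ is $-\chi(A,A)=r^2(g(C)-1)$. For $r\ge1$, the open substack $\Bun_C(r,d)$ is irreducible (see, e.g., \cite{Hoffmann}). A property holds for a general bundle if it holds on a non-empty open substack of $\Bun_C(r,d)$. If $g(C)\ge 2$, a general bundle is stable. Because Quot schemes are proper, the Segre invariants are lower semicontinuous in families. Hence $f_*V$ is stable for general $V\in \Bun_Y(r,d)$ as soon as it is stable for one such $V$.

The pullback of a semistable bundle under a finite separable morphism is semistable. This follows from the uniqueness of the Harder--Narasimhan filtration and Galois descent. For every finite $f:Y\to X$ we have $\chi(f_*V)=\chi(V)$, and duality gives
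\begin{equation}
\label{eq:duality}
(f_*V)^\vee\otimes\omega_X\cong f_*(V^\vee\otimes\omega_Y).
\end{equation}
If $f_*V$ has rank $R$, it follows that
\begin{equation}
\label{eq:segredual}
s_t(f_*V)=s_{R-t}\bigl(f_*(V^\vee\otimes\omega_Y)\bigr).
\end{equation}

\begin{theorem}[Hirschowitz]
\label{thm:hirschowitz}
Let $F$ be a vector bundle of rank $\rho$ on $X$, and let $0<t<\rho$. Then $s_t(F)\le t(\rho-t)(g-1)+\rho-1$.
\end{theorem}

In characteristic zero this is due to Hirschowitz \cite{Hirschowitz}; a proof is also given in \cite{ChoeHitching}. The case $p>0$ follows by specialization. Indeed, the deformations of the pair $(X,F)$ are unobstructed, so it lifts to the ring of Witt vectors of $k$. By the properness of the relative Quot scheme, a subbundle on the geometric generic fiber specializes to a subsheaf of $F$ of the same rank and degree.

\begin{theorem}[Sun \cite{Sun}]
\label{thm:sun}
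Suppose $p>0$. The direct image of a stable bundle under the relative Frobenius morphism of a curve of genus at least $2$ is stable.
\end{theorem}

\section{Reduction to genuinely ramified covers}
\label{s:reduction}

In this section we remove the inseparable part and the \'etale part of $f$. The following lemma is a version of the \'etale case of the conjecture in \cite{Beauville2000}.

\begin{lemma}
\label{lem:etale}
Let $u:X_1\to X$ be a finite \'etale morphism of curves, and let $B$ be a stable bundle on $X_1$. Then $u_*(B\otimes M)$ is stable for general $M\in\Pic^0(X_1)$.
\end{lemma}

\begin{proof}
Let $w:X_2\to X$ be a Galois closure of $u$, and let $u_1,\ldots,u_m:X_2\to X_1$ be the distinct $X$-morphisms. Then
$$w^*u_*(B\otimes M)=B_1\oplus\cdots\oplus B_m,\qquad B_i=u_i^*B\otimes u_i^*M.$$
The $B_i$ are semistable of the same slope, so $u_*(B\otimes M)$ is semistable.

Let $i\ne j$. We claim that the homomorphism $u_i^*-u_j^*:\Pic^0(X_1)\to\Pic^0(X_2)$ is non-zero. Otherwise $u_i$ and $u_j$ induce the same map on Albanese varieties. If $\alpha$ is an Abel--Jacobi embedding of $X_1$, then $\alpha\circ u_i$ and $\alpha\circ u_j$ differ by a translation. This translation preserves $\alpha(X_1)$. Since $g(X_1)\ge 2$, it then preserves the theta divisor, so it is trivial. Hence $u_i=u_j$, a contradiction.

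The Jordan--H\"older factors of $B_i$ are the bundles $A\otimes u_i^*M$, where $A$ runs over those of $u_i^*B$. An isomorphism $A\otimes u_i^*M\cong A'\otimes u_j^*M$ implies
$$(u_i^*M\otimes u_j^*M^{-1})^{\otimes\rk A}\cong\det A'\otimes(\det A)^{-1}.$$
By the claim, this confines $M$ to a proper closed subset of $\Pic^0(X_1)$. So for general $M$, no two of the $B_i$ have a Jordan--H\"older factor in common.

For such an $M$, let $F$ be a non-zero subbundle of $u_*(B\otimes M)$ of the same slope. Then $w^*F$ is a subobject of $\bigoplus_iB_i$ in the abelian category of semistable bundles of that slope, and therefore $w^*F=\bigoplus_i(w^*F\cap B_i)$. Thus the generic fiber of $w^*F$ is a submodule for $k(X_1)\otimes_{k(X)}k(X_2)=k(X_2)^m$, which means that the generic fiber of $F$ is a $k(X_1)$-subspace. Hence $F=u_*B'$ for a subbundle $B'$ of $B\otimes M$. Comparing Euler characteristics gives $\mu(B')=\mu(B\otimes M)$, so $B'=B\otimes M$.
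\end{proof}

Suppose $f$ has separable degree $n$ and inseparable degree $q$. The separable closure of $k(X)$ in $k(Y)$ is $k(Y)^q$, so $k(Y)$ is separable of degree $n$ over $k(X)^{1/q}$. Taking the maximal \'etale subcover of this extension, we obtain a factorization of $f$ as
\begin{equation}
\label{eq:factor}
Y\xrightarrow{\;f_1\;}X_1\xrightarrow{\;u\;}X_0\xrightarrow{\;\Phi\;}X
\end{equation}
in which $f_1$ is genuinely ramified, $u$ is \'etale, and $\Phi$ is a (possibly empty) composition of relative Frobenius morphisms.

\begin{lemma}
\label{lem:reduce}
It suffices to prove Theorem $\ref{thm:main}$ when $f$ is genuinely ramified of degree $n\ge 2$.
\end{lemma}

\begin{proof}
Let $n_1=\deg f_1$ and $g_1=g(X_1)$ in (\ref{eq:factor}). Then $n_1\le n$ and $g_1-1=(g-1)n/n_1$. Hence if (a) or (b) of Theorem \ref{thm:main} holds for $f$, the same condition holds for $f_1$. So we may assume that there is a $V\in\Bun_Y(r,d)$ for which $f_{1*}V$ is stable; when $n_1=1$, any stable $V$ will do. By Lemma \ref{lem:etale} and Theorem \ref{thm:sun}, the bundle
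$$f_*(V\otimes f_1^*M)=\Phi_*u_*(f_{1*}V\otimes M)$$
is stable for general $M\in\Pic^0(X_1)$. Since $V\otimes f_1^*M\in\Bun_Y(r,d)$, the lemma follows.
\end{proof}

\section{Subbundles of direct images and ramification}
\label{s:subbundles}

Throughout this section, $f:Y\to X$ is genuinely ramified of degree $n\ge 2$. We first consider a semistable bundle $U$ of rank $t$ on $X$, together with an exact sequence of vector bundles
\begin{equation}
\label{eq:KI}
0\to K\to f^*U\to I\to 0
\end{equation}
on $Y$. Define
\begin{equation}
\label{eq:kappae}
\kappa=\rk K\qquad\mbox{and}\qquad e=\kappa\,\mu(f^*U)-\deg K=\deg I-(t-\kappa)\,\mu(f^*U).
\end{equation}
Since $f^*U$ is semistable, the rational number $e$ is non-negative.

Biswas and Parameswaran \cite{BiswasParameswaran} proved that pullback under a genuinely ramified morphism preserves stability. The next result is a quantitative form of their theorem. Like their proof, ours rests on the fact that the sheets of $f$ are linked to each other through ramification points.

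\begin{proposition}
\label{prop:kernel}
Suppose the homomorphism $U\to f_*I$ adjoint to $f^*U\to I$ is injective. Then
$$\kappa\le 2(n-1)^2e.$$
\end{proposition}

\begin{proof}
Let $w:Z\to X$ be a Galois closure of $f$, with group $G$, and let $\pi_1,\ldots,\pi_n:Z\to Y$ be the distinct $X$-morphisms. The group $G$ permutes them transitively. Let $H_i$ be the stabilizer of $\pi_i$, so that $\deg\pi_i=\#H_i=\#G/n$. Define the subbundles $K_i=\pi_i^*K$ of $w^*U$. At the generic point of $Z$ we have $w^*f_*I=\bigoplus_i\pi_i^*I$. Hence the hypothesis implies
\begin{equation}
\label{eq:intersection}
K_1\cap\cdots\cap K_n=0.
\end{equation}
For a subsheaf $A$ of $w^*U$, put $\delta(A)=\rk(A)\,\mu(w^*U)-\deg A$. Then $\delta(A)\ge 0$ because $w^*U$ is semistable, and $\delta(K_i)=e\cdot\#G/n$.

For $i\ne j$, let $D_{ij}$ be the scheme-theoretic equalizer of $\pi_i$ and $\pi_j$, which is an effective divisor on $Z$. Call $i$ and $j$ adjacent if $D_{ij}\neq0$. Both $\pi_i$ and $\pi_j$ factor through $Z/(H_i\cap H_j)$, so $D_{ij}$ is the pullback of an effective divisor on this quotient. The index of $H_i\cap H_j$ in $G$ is at most $n(n-1)$. Therefore
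\begin{equation}
\label{eq:Dij}
\deg D_{ij}\ge\frac{\#G}{n(n-1)}\qquad\mbox{if $i$ and $j$ are adjacent.}
\end{equation}

Suppose $i$ and $j$ are adjacent. Let $A\cong K_i/(K_i\cap K_j)$ be the image of $K_i\to w^*U/K_j$, and let $\tau_{ij}$ be its rank. The restrictions of $K_i$ and $K_j$ to the scheme $D_{ij}$ are the same subbundle of $w^*U|_{D_{ij}}$. Hence the map $K_i\to w^*U/K_j$ vanishes along $D_{ij}$, and so $A(D_{ij})$ is a subsheaf of $w^*U/K_j$. Let $B$ be its inverse image in $w^*U$. Then $\rk B+\rk(K_i\cap K_j)=2\kappa$ and
$$\deg B+\deg(K_i\cap K_j)=\deg K_i+\deg K_j+\tau_{ij}\deg D_{ij}.$$
It follows that
$$0\le\delta(B)+\delta(K_i\cap K_j)=2e\,\frac{\#G}{n}-\tau_{ij}\deg D_{ij}.$$
Together with (\ref{eq:Dij}), this gives
\begin{equation}
\label{eq:tau}
\kappa-\rk(K_i\cap K_j)=\tau_{ij}\le 2(n-1)e.
\end{equation}

We next show that the adjacency graph on $\{1,\ldots,n\}$ is connected. The group $G$ acts on this graph. Let $G'$ be the stabilizer of the connected component of $1$, so that $H_1\le G'$. If $\sigma\in G$ fixes a point $z\in Z$, then $\pi_1\circ\sigma$ and $\pi_1$ agree at $z$, so they are equal or adjacent. Hence $G'$ contains the inertia group of every point of $Z$. This means that $Z/G'\to X$ is \'etale. Since $f$ factors through this cover and is genuinely ramified, $G'=G$. As $G$ is transitive on the vertices, the graph is connected.

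We may therefore number the vertices so that each $j>1$ is adjacent to some $i<j$. The quotient of $K_1\cap\cdots\cap K_{j-1}$ by $K_1\cap\cdots\cap K_j$ then embeds into $K_i/(K_i\cap K_j)$, so by (\ref{eq:tau}) it has rank at most $2(n-1)e$. Adding these bounds for $j=2,\ldots,n$ and using (\ref{eq:intersection}) proves the proposition.
\end{proof}

The following lemma is an infinitesimal version of the bounds of Mukai and Sakai \cite{MukaiSakai} and of Popa and Roth \cite{PopaRoth} for the dimensions of Quot schemes.

\begin{lemma}
\label{lem:hom}
In the situation of $(\ref{eq:KI})$, we have $\dim\Hom(K,I)\le te+\kappa(t-\kappa)$.
\end{lemma}

\begin{proof}
Write $x_+=\max(x,0)$ and $\nu=\mu(f^*U)$. If $A$ and $B$ are semistable bundles on $Y$ and $D$ is an effective divisor of degree $\lfloor(\mu(B)-\mu(A))_+\rfloor+1$, then $\Hom(A,B(-D))=0$. Restricting to $D$, we obtain
\begin{equation}
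\label{eq:homss}
\dim\Hom(A,B)\le\rk(A)\rk(B)\,\bigl(1+(\mu(B)-\nu)_++(\nu-\mu(A))_+\bigr).
\end{equation}
Let $A_i$ and $B_j$ be the Harder--Narasimhan factors of $K$ and $I$, respectively. By the semistability of $f^*U$, every quotient $A$ of $K$ satisfies $\nu\rk A-\deg A\le e$, and every subsheaf $B$ of $I$ satisfies $\deg B-\nu\rk B\le e$. We apply this to the quotient of $K$ made up of the $A_i$ of slope less than $\nu$, and to the subbundle of $I$ made up of the $B_j$ of slope greater than $\nu$. This gives
$$\sum_i\rk(A_i)\,(\nu-\mu(A_i))_+\le e\qquad\mbox{and}\qquad\sum_j\rk(B_j)\,(\mu(B_j)-\nu)_+\le e.$$
Summing (\ref{eq:homss}) over all pairs $(A_i,B_j)$, we find $\dim\Hom(K,I)\le\kappa(t-\kappa)+\kappa e+(t-\kappa)e$.
\end{proof}

We now fix $r$ and $d$, and we put $R=nr$. The slope $\mu=\mu(f_*V)$ is the same for all $V\in\Bun_Y(r,d)$. For a non-zero vector bundle $U$ on $X$, define
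\begin{equation}
\label{eq:lambda}
\lambda(U)=R\,\bigl(\mu(U)-\mu+g-1\bigr)=R\,\mu(U)-\chi(V).
\end{equation}
We also put
$$\Lambda=\frac{r}{4n^2}.$$

\begin{proposition}
\label{prop:count}
Let $m\ge 1$ be an integer, and let $\lambda_0$ be a real number with $m(g-1)<\lambda_0\le\Lambda$. Let $\mathcal{Z}(m,\lambda_0)$ be the locus of all $V\in\Bun_Y(r,d)$ such that $f_*V$ has a non-zero subsheaf $U$ with $\rk U\le m$ and $\lambda(U)\ge\lambda_0$. Then $\mathcal{Z}(m,\lambda_0)$ is closed of codimension at least $\lambda_0-m(g-1)$.
\end{proposition}

\begin{proof}
The locus is closed by the semicontinuity of the Segre invariants. Suppose $U\subset f_*V$ is as in the statement. Replacing $U$ by the first step of its Harder--Narasimhan filtration, we may assume $U$ is semistable. Let $t\le m$ be its rank. Let $K$ and $I$ be the kernel and the image of the adjoint homomorphism $f^*U\to V$, and let $\kappa$ and $e$ be as in (\ref{eq:kappae}). Since $U\to f_*V$ factors through $f_*I$, Proposition \ref{prop:kernel} shows that
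\begin{equation}
\label{eq:ekappa}
e\ge\frac{\kappa}{2(n-1)^2}.
\end{equation}

On a quasi-compact open substack of $\Bun_Y(r,d)$, the degrees of the subsheaves of $V$ and of $f_*V$ are bounded above. The degrees of $U$ and $I$ are also bounded below, because $\lambda(U)\ge\lambda_0$ and $e\ge0$. So only finitely many values of $(t,\deg U,\kappa,e)$ occur on such a substack, and it is enough to bound the codimension for one of these values.

Let $\mathcal{A}$ be the stack of pairs consisting of a semistable bundle $U$ and a sequence (\ref{eq:KI}), with the given invariants, such that $U\to f_*I$ is injective. The fibers of $\mathcal{A}\to\Bun_X(t,\deg U)$ are open subschemes of Quot schemes, with tangent spaces $\Hom(K,I)$. By Lemma \ref{lem:hom},
\begin{equation}
\label{eq:dimA}
\dim\mathcal{A}\le t^2(g-1)+te+\kappa(t-\kappa).
\end{equation}
Let $\mathcal{T}$ be the stack of objects of $\mathcal{A}$ together with an exact sequence
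$$0\to I\to V\to Q\to 0$$
of coherent sheaves in which $V\in\Bun_Y(r,d)$. The fibers of the morphism
$$\mathcal{T}\to\mathcal{A}\times\Coh_Y(r-t+\kappa,\,d-\deg I)$$
are open substacks of $[\Ext^1(Q,I)/\Hom(Q,I)]$, which has dimension $-\chi(Q,I)$. Therefore
\begin{equation}
\label{eq:dimT}
\dim\mathcal{T}\le\dim\mathcal{A}-\chi(Q,Q)-\chi(Q,I)=\dim\mathcal{A}+\chi(I,V)+\dim\Bun_Y(r,d).
\end{equation}
By (\ref{eq:RR}), (\ref{eq:kappae}) and (\ref{eq:lambda}), we have
\begin{equation}
\label{eq:chiIV}
\chi(I,V)=(t-\kappa)\chi(V)-r\bigl((t-\kappa)\,n\mu(U)+e\bigr)=-(t-\kappa)\lambda(U)-re.
\end{equation}

An automorphism of an object of $\mathcal{T}$ is determined by its effect on $V$, because $U\to f_*V$ is injective. Hence $\mathcal{T}\to\Bun_Y(r,d)$ is representable, and its image has dimension at most $\dim\mathcal{T}$. By (\ref{eq:dimA})--(\ref{eq:chiIV}), the codimension of this image is at least
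\begin{eqnarray*}
\lefteqn{(t-\kappa)\lambda_0+(r-t)e-t^2(g-1)-\kappa(t-\kappa)}\\
&\ge& t\bigl(\lambda_0-t(g-1)\bigr)+\bigl((r-t)e-\kappa(\lambda_0+t)\bigr).
\end{eqnarray*}
Both $t$ and $\lambda_0$ are at most $\Lambda$. So (\ref{eq:ekappa}) implies
$$(r-t)e\;\ge\;\frac{(4n^2-1)\Lambda}{2(n-1)^2}\,\kappa\;\ge\;2\Lambda\kappa\;\ge\;\kappa(\lambda_0+t).$$
The codimension is therefore at least $t(\lambda_0-t(g-1))\ge\lambda_0-m(g-1)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:segre}$]
The functor $V\mapsto V^\vee\otimes\omega_Y$ identifies $\Bun_Y(r,d)$ with $\Bun_Y(r,d')$ for some $d'$. By (\ref{eq:segredual}), it is enough to prove both parts for subbundles of rank at most $R/2$.

For part (i), we then have $t(g-1)<\Lambda$. The upper bound in (\ref{eq:generic}) is Theorem \ref{thm:hirschowitz}. For a subbundle $U$ of rank $t$ of $E=f_*V$, we have
$$t\deg E-R\deg U=tR(g-1)-t\lambda(U).$$
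So if the lower bound in (\ref{eq:generic}) fails, there is such a $U$ with $t\lambda(U)\ge t^2(g-1)+1$. This means that $V\in\mathcal{Z}(t,\lambda_0)$ for $\lambda_0=\min(\Lambda,\,t(g-1)+1/t)$. By Proposition \ref{prop:count}, this closed locus has positive codimension.

For part (ii), define
$$m=\left\lfloor\frac{\Lambda}{2(g-1)}\right\rfloor,\qquad a=m(g-1),\qquad\gamma=\frac{1}{(4n)^3}.$$
The hypothesis on $r$ implies $m\ge 1$, and hence $\Lambda/4\le a\le\Lambda/2$. It also implies $a^2\ge r^2/(256n^4)\ge 4R(g-1)$. Therefore
\begin{equation}
\label{eq:errors}
R\gamma=\frac{\Lambda}{16}\le\frac{a}{4}\qquad\mbox{and}\qquad\frac{R}{m}=\frac{R(g-1)}{a}\le\frac{a}{4}.
\end{equation}
By Proposition \ref{prop:count}, the closed locus $\mathcal{Z}=\mathcal{Z}(m,3a/2)$ has codimension at least $a/2\ge r/(32n^2)$.

Suppose $f_*V$ has a subbundle $F$ of rank $\rho$, with $0<\rho\le R/2$, such that $\mu(F)>\mu-\gamma$. We claim that $V\in\mathcal{Z}$. If $\rho\le m$, this is clear, since $\lambda(F)>R-R\gamma\ge 2a-a/4$. If $\rho>m$, Theorem \ref{thm:hirschowitz} provides a subbundle $U\subset F$ of rank $m$ with
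$$\mu(U)\ge\mu(F)-(g-1)+\frac{a}{\rho}-\frac1m.$$
Using $R/\rho\ge2$ and (\ref{eq:errors}), we obtain
$$\lambda(U)>\frac{Ra}{\rho}-R\gamma-\frac{R}{m}\ge 2a-\frac a4-\frac a4=\frac{3a}{2},$$
which proves the claim. Thus if $V\notin\mathcal{Z}$ and $0<\rho\le R/2$, then $s_\rho(f_*V)\ge\rho R\gamma\ge\rho(R-\rho)\gamma$.
\end{proof}

\begin{remark}
\label{rem:sharp}
We keep the hypotheses of Theorem \ref{thm:segre}(ii).
\begin{itemize}
\item[(1)] By Theorem \ref{thm:hirschowitz}, every bundle $E$ of rank $R$ on $X$ satisfies $s_t(E)\le g\,t(R-t)$. So the lower bound for $s_t(f_*V)$ is optimal up to a factor that is independent of $r$, $d$ and $t$.
\item[(2)] The bundles $V$ having a line subbundle of degree $\lfloor d/r\rfloor+1$ form a locus of codimension at most $(r-1)(g(Y)-1)+r$, and for these $f_*V$ is not semistable. So the codimension of the exceptional locus cannot grow faster than linearly in $r$.
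\item[(3)] The fibers of $\det:\Bun_Y(r,d)\to\Pic^d(Y)$ are non-empty of codimension $g(Y)$. If in addition $r>32n^2g(Y)$, then none of their components lies in the exceptional locus. Hence for every line bundle $D$ on $Y$, a general bundle of rank $r$ with determinant $D$ has stable direct image.
\end{itemize}
\end{remark}

\section{\'Etale base change and stability}
\label{s:basechange}

It remains to treat case (a) of Theorem \ref{thm:main}. Over $\mathbb{C}$, the following proposition and the Brill--Noether argument for it are due to Beauville \cite{Beauville2000}. We give a proof because we need it in every characteristic.

\begin{proposition}
\label{prop:lines}
Suppose $f$ is genuinely ramified of degree $n$, where $2\le n\le 2g+1$. Then $f_*L$ is stable for a general line bundle $L$ on $Y$ of any given degree.
\end{proposition}

\begin{proof}
Tensoring $L$ with pullbacks of line bundles on $X$ changes $\chi(L)$ by arbitrary multiples of $n$. Using also (\ref{eq:duality}), we may assume $\chi(L)=-c$ with $0\le c\le g$. Put $h=g(Y)$, $J=\Pic^0(X)$ and $P=\Pic^{h-1-c}(Y)$. The locus $W\subset P$ of effective classes has codimension $c+1$. Define
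$$\mathcal{I}=\{(L,M)\in P\times J\;;\;L\otimes f^*M\in W\}\cong W\times J.$$
For a bundle $B$ on $X$, let $W(B)$ be the set of $M\in J$ with $\HH^0(X,B\otimes M)\ne0$. The fiber of $\mathcal{I}\to P$ over $L$ is $W(f_*L)$. Hence for general $L$, this set is empty or has codimension at least $c+1$ in $J$.

Suppose first that $c\ge1$, and let $F$ be a subbundle of $f_*L$ of rank $\rho$, with $0<\rho<n$ and $\mu(F)\ge\mu(f_*L)$. Then $\chi(F)\ge-c\rho/n>-c$. So $\chi(F)\ge1-c\ge 1-g$, which gives $\deg F\ge(\rho-1)(g-1)$. By Theorem \ref{thm:hirschowitz} with $t=1$ (or trivially, if $\rho=1$), there is a line subbundle $A$ of $F$ with
$$\rho\deg A\ge\deg F-(\rho-1)g>-\rho.$$
Thus $\deg A\ge0$, and $W(F)$ is not empty. Locally on $J$, the set $W(F)$ is the locus where a map $\OO_J^{b}\to\OO_J^{b-\chi(F)}$ fails to be injective on fibers. Its codimension is therefore at most $\max(0,1-\chi(F))\le c$. Since $W(F)\subset W(f_*L)$, this is impossible for general $L$.

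Now suppose $c=0$, so that $W$ is the theta divisor of $Y$. For a non-zero bundle $B$ on $X$ without cohomology, the determinant of cohomology defines an effective divisor $\Theta_B$ on $J$ with support $W(B)$. It is algebraically equivalent to $\rk B$ times a theta divisor, and it is additive in short exact sequences. If $L\notin W$, then $E=f_*L$ has no cohomology, so all its subbundles have $\chi\le 0$. If $E$ is not stable, it has a proper non-zero subbundle $F$ with $\chi(F)=0$. Then $F$ and $E/F$ have no cohomology, and $\Theta_E=\Theta_F+\Theta_{E/F}$ is not integral. Since $\Theta_E$ is the scheme-theoretic fiber of $\mathcal{I}\to P$ over $L$, it suffices to show that the generic fiber of $\mathcal{I}\to P$ is geometrically integral.

The theta divisor $W$ is normal and integral, so the generic fiber is normal. It is geometrically connected, because it is an ample divisor on an abelian variety of dimension $g\ge2$. Hence it is geometrically irreducible. Being a Cartier divisor on a smooth variety, it will be geometrically reduced once we know that $\mathcal{I}\to P$ is smooth at some point. The morphism is smooth at $(L,\OO_X)$ if $L$ is a smooth point of $W$ whose tangent space does not contain the image of
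\begin{equation}
\label{eq:H1}
f^*:\HH^1(X,\OO_X)\to\HH^1(Y,\OO_Y).
\end{equation}
Since $W$ defines a principal polarization, no non-zero invariant vector field is tangent to $W$ at all its smooth points. So we only need to show that (\ref{eq:H1}) is non-zero. Its kernel is $\HH^0(X,f_*\OO_Y/\OO_X)$. A non-zero element of this kernel would give a subsheaf $U$ of $f_*\OO_Y$ that contains $\OO_X$ and is an extension of $\OO_X$ by $\OO_X$. Such a $U$ is semistable, and the quotient $I=\OO_Y$ of $f^*U$ has $\kappa=1$ and $e=0$. This contradicts Proposition \ref{prop:kernel}. Hence (\ref{eq:H1}) is injective.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Lemma \ref{lem:reduce}, we may assume $f$ is genuinely ramified of degree $n\ge2$. Case (b) then follows from Theorem \ref{thm:segre}(ii). In case (a), it is enough to construct, for each integer $\chi$, one bundle $V$ of rank $r$ with $\chi(V)=\chi$ such that $f_*V$ is stable.

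Suppose first that $r=r'$. A line bundle of order $r$ on $X$ defines a connected \'etale cover $u:X'\to X$ of degree $r$. Let $Y'=Y\times_XX'$, with projections $u':Y'\to Y$ and $f':Y'\to X'$. A separable cover is genuinely ramified if and only if it induces a surjection of \'etale fundamental groups. It follows that $Y'$ is connected and that $f'$ is genuinely ramified of degree $n$. Since $g(X')=r(g-1)+1$, condition (a) says that $n\le2g(X')+1$. By Proposition \ref{prop:lines}, there is a line bundle $L$ on $Y'$ with $\chi(L)=\chi$ such that $f'_*L$ is stable. By Lemma \ref{lem:etale}, after tensoring $L$ with $f'^*M$ for a general $M\in\Pic^0(X')$, the bundle $u_*f'_*L$ is stable. Then $V=u'_*L$ has rank $r$ and Euler characteristic $\chi$, and $f_*V=u_*f'_*L$ is stable.

Finally, suppose $p>0$ and $r=qr'$, where $q$ is a power of $p$. Let $f_0:Y_0\to X_0$ be the cover corresponding to the extension $k(Y)^{1/q}/k(X)^{1/q}$. It is genuinely ramified of degree $n$, and $g(X_0)=g$. Let $\Phi_Y:Y_0\to Y$ and $\Phi_X:X_0\to X$ be the iterated relative Frobenius morphisms, which have degree $q$. By the previous paragraph, there is a bundle $V_0$ of rank $r'$ on $Y_0$ with $\chi(V_0)=\chi$ such that $f_{0*}V_0$ is stable. The bundle $V=\Phi_{Y*}V_0$ has rank $r$ and Euler characteristic $\chi$, and $f_*V=\Phi_{X*}f_{0*}V_0$ is stable by Theorem \ref{thm:sun}.
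\end{proof}

\end{document}
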